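\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemdefn}[thm]{Lemma and Definition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\mi}[1]{\mathit{#1}}
\newcommand{\Path}{\mi{Path}}
\newcommand{\Nat}{\mi{Nat}}
\newcommand{\Bag}{\mi{Bag}}
\newcommand{\parr}{\rightharpoonup}
\newcommand{\code}[1]{\langle #1\rangle}

\begin{document}

\title{Classifying the Finitary Coinductive Types of Topos Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine which finitary set functors have a final coalgebra in
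  every elementary topos with a natural numbers object in which their
  signature can be interpreted; for finite signatures, the latter
  condition is void. Apart from the functors whose final coalgebra in
  sets is finite, these are precisely the \emph{rigid} functors, those
  where the essential arguments of an operation can be recovered from
  its value and the pattern of equalities among the arguments.
  Existence is proved by representing processes as partial functions
  on paths whose letters carry truth values. For all other functors,
  we construct a topos with countable limits and colimits in which
  there is not even a weakly final coalgebra. In particular,
  impredicative intuitionistic higher order logic does not suffice to
  construct the coinductive type of unordered binary trees, nor the
  final coalgebras of the finite multiset and finite powerset
  functors.
\end{abstract}

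\maketitle

\section*{Introduction}

\noindent Reactive systems are commonly specified by a functor that
describes their one-step behaviour, and the final coalgebra of this
functor then serves as the type of processes. One would like to
construct such types in the ambient logic rather than postulate
them. For polynomial functors, little is needed to do
so~\cite{Santocanale03,BergDeMarchi07,AhrensEA15}. In particular,
Schr\"oder~\cite{Schroder08} gives a construction that works in any
quasitopos with a natural numbers object (nno). It represents a process
as a \emph{partial function on paths}; well-founded trees additionally
carry an explicit \emph{depth} function on paths.

Many functors of interest, however, are proper quotients of polynomial
functors. Unordered pairs, finite multisets, and finite sets are the
basic examples. Classically, this causes no difficulty: every finitary
set functor has a final coalgebra~\cite{AczelMendler89,Barr93}, which is
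reached after $\omega+\omega$ steps of the final
sequence~\cite{Worrell05}. Existence extends to locally presentable
categories, hence to Grothendieck toposes~\cite{MakkaiPare89};
see~\cite{AdamekEA25} for recent results on convergence. The
constructive situation is less clear. Veltri~\cite{Veltri21} finds that,
for finite sets, the construction as a quotient of a type of trees calls
for the axiom of choice, while Worrell's construction calls for
countable choice and the lesser limited principle of omniscience
(LLPO). Joram and Veltri~\cite{JoramVeltri23} meet similar obstacles for
multisets. Given impredicative propositions, the Aczel--Mendler theorem
can be proved constructively~\cite{BergDeMarchi07b,GylterudEA26}, but
it operates with classes, or with a universe above the given
coalgebras. These results concern particular constructions. They leave
open whether, and for which functors, the full strength of
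intuitionistic higher order logic allows some other construction.

Here, we answer this question for all finitary functors. We call a
functor \emph{rigid} if the essential arguments of an operation are
determined by its value together with the information which arguments
are equal to which. Our main result (Theorem~\ref{thm:main}) reads as
follows in the case of finite signatures.
\begin{quote}
  \emph{A functor generated by finitely many finitary operations has a
    final coalgebra in every topos with nno iff it is rigid or its
    final coalgebra in $\Set$ is finite.}
\end{quote}
The same holds for infinite signatures, over the toposes that contain
the signature as a constant object. Among the analytic functors with at
least two operations, the criterion selects exactly the polynomial
ones. On the other hand, it is satisfied by functors that do not even
embed into a polynomial functor.

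The existence proof builds on the representation of trees
in~\cite{Schroder08}. We observe that the successors of a
state can be addressed by letters from a fixed alphabet even when they
have no canonical order, provided that the letters record the truth
values of equations. The states reachable from a given one are then the
values of a partial function on paths, without any use of choice. For
non-existence, we let labelled trees, given as functions on paths
with an explicit depth component, act as symmetries. Depth yields a
measure of complexity that grows by at most one under the formation of
power objects. The objects of bounded complexity therefore form a topos,
while a non-rigid functor admits processes of unbounded complexity.

We fix the interpretation of finitary functors in toposes in
Sect.~\ref{sec:functors}, and state the classification in
Sect.~\ref{sec:rigid}. Final coalgebras are constructed in
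Sect.~\ref{sec:paths}. The toposes that serve as counterexamples are
introduced in Sect.~\ref{sec:topos}, and the proof is completed in
Sect.~\ref{sec:sym}. The metatheory is ZFC throughout.

\section{Finitary Functors in Toposes}\label{sec:functors}

\noindent We assume familiarity with elementary toposes and their
internal logic~\cite{Johnstone02}. A \emph{coalgebra} for a functor $F$
is a morphism $\xi:X\to FX$, and a \emph{homomorphism}
$f:(X,\xi)\to(X',\xi')$ is a morphism with $\xi'f=Ff\circ\xi$. A
coalgebra is \emph{weakly final} if it receives a homomorphism from
every coalgebra, and \emph{final} if this homomorphism is always unique.

\subsection{Signatures and equations}
Let $F$ be a set functor. We identify $n\in\NN$ with
$\{0,\dots,n-1\}$, and regard $t\in Fn$ as an $n$-ary \emph{operation}:
for $x\in X^n$, put $t(x)=(Fx)(t)\in FX$. Thus
$Fu\,(t(x))=t(u\circ x)$ for every map $u:X\to X'$. A \emph{signature}
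of $F$ is a set $\Sigma$ of operations $\sigma\in Fn_\sigma$ such that
every element of every $FX$ has the form $\sigma(x)$ with
$\sigma\in\Sigma$. The functor is \emph{finitary} iff it has a
signature. In this case, it has a final coalgebra in
$\Set$~\cite{Barr93}, denoted $\nu F$.

A position $i<n$ of $t\in Fn$ is \emph{inessential} if $t(x)=t(x')$
for all sets $X$ and all $x,x'\in X^n$ that agree outside $i$, and
\emph{essential} otherwise. A \emph{flat equation} has the form
$\sigma(z\circ f)=\tau(z\circ f')$, where $\sigma,\tau\in\Sigma$, $z$ is
an $m$-tuple of variables, $f:n_\sigma\to m$, and $f':n_\tau\to m$. It
is \emph{valid} if $\sigma(f)=\tau(f')$ in $Fm$.

For $\sigma,\tau\in\Sigma$, consider the coherent formula
\begin{equation*}
  \phi_{\sigma\tau}(x,x')\ \equiv\ \bigvee_{m,f,f'}
  \exists z_0,\dots,z_{m-1}.\ x=z\circ f\land x'=z\circ f'.
\end{equation*}
The disjunction is finite: it ranges over $m\le n_\sigma+n_\tau+1$ and
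those $f,f'$ for which $\sigma(f)=\tau(f')$ in $Fm$. In a set $X$, we
have
\begin{equation}\label{eq:phi}
  \phi_{\sigma\tau}(x,x')\iff\sigma(x)=\tau(x').
\end{equation}
Indeed, `$\Rightarrow$' follows by applying $Fz$. For `$\Leftarrow$',
take $m=0$ if $X$ is empty. Otherwise, let $z$ enumerate a non-empty
subset of size $m\le n_\sigma+n_\tau+1$ that contains the entries of
$x$ and $x'$, and apply a retraction of $X$ onto this subset.

\subsection{Interpretation in a topos}
Fix a finitary functor $F$ with signature $\Sigma$.

\begin{defi}
  A \emph{$\Sigma$-topos} is a topos with an nno $\Nat$ in which the
  copower $\Sigma\cdot1$ exists.
\end{defi}

\noindent If $\Sigma$ is finite, this is just a topos with nno. In a
$\Sigma$-topos, the coproduct $PX=\sum_{\sigma\in\Sigma}X^{n_\sigma}$
exists for every $X$. Since coproducts are stable, it is obtained by
pulling back the length map on lists over $X$ along the arity map
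$\Sigma\cdot1\to\Nat$. Subobjects of $PX$ and $PX\times PX$ may be
defined and compared summand by summand.

We repeatedly use the completeness and soundness theorems for coherent
logic \cite[D1.3, D1.5]{Johnstone02} in the following form, which we
refer to as \emph{transfer}: a coherent sequent that holds in all models
of a coherent theory in $\Set$ holds in all its models in
toposes. Statements with parameters are covered by passing to slices.

\begin{lemdefn}\label{lem:interp}
  Let $X$ be an object of a $\Sigma$-topos. The formulas
  $\phi_{\sigma\tau}$ define the least equivalence relation on $PX$ that
  contains all instances of valid flat equations. We denote the quotient
  by $FX$, and the class of $x\in X^{n_\sigma}$ by $\sigma(x)$. This
  defines a functor, with $Fu\,(\sigma(x))=\sigma(u\circ x)$, and the
  following hold in the internal logic.
  \begin{enumerate}[\em(a)]
  \item If $u:X\to X'$ is injective and $X$ is inhabited, then $Fu$ is
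    injective.
  \item If $x$ and $x'$ agree at the essential positions of $\sigma$,
    then $\sigma(x)=\sigma(x')$.
  \end{enumerate}
\end{lemdefn}

\begin{proof}
  Each of the following is expressed by a family of coherent sequents
  in the $\phi_{\sigma\tau}$: that the relation is an equivalence
  relation, that it contains the instances of valid equations, that it
  is preserved by maps, and claims (a) and~(b). By~\eqref{eq:phi}, all
  of them hold in $\Set$. For~(a), note that $u$ then has a retraction;
  for~(b), change one inessential position at a time. Now apply
  transfer. The relation is the least one as stated because each
  disjunct of $\phi_{\sigma\tau}$ describes an instance of a valid
  equation.
\end{proof}

\noindent The construction commutes with pullback to slices, so that $F$
may be applied to types and functions that depend on parameters of the
internal logic.

\begin{rem}
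  This is the expected interpretation. If $F$ is presented by a set of
  flat equations, then every valid equation follows from these by a
  finite chain of instances. Hence $FX$ is the quotient of $PX$ by the
  given equations. For instance, the finite multiset functor $\Bag$ and
  the finite powerset functor $K$ have signatures with one operation of
  each arity. In a topos with countable coproducts, $PX$ is then the
  object of lists, $\Bag\,X$ is the free commutative monoid on $X$, and
  $KX$ is the free semilattice, i.e.\ the object of Kuratowski-finite
  subsets \cite[D5.4]{Johnstone02}.
\end{rem}

\section{Rigid Functors}\label{sec:rigid}

\noindent We write $\ker x=\{(i,i')\mid x_i=x_{i'}\}$ for the kernel of
a tuple $x$. The condition in our classification is a combinatorial
property of the functor on $\Set$.

\begin{defi}
  A finitary set functor $F$ is \emph{rigid} if for all $t\in Fn$, all
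  sets $X$, and all $x,x'\in X^n$,
  \begin{equation*}
    t(x)=t(x')\ \text{ and }\ \ker x=\ker x'\quad\text{imply}\quad
    x_i=x'_i\ \text{ for all essential positions $i$ of $t$.}
  \end{equation*}
\end{defi}

\noindent It suffices to check this for the operations in a
signature. For if $t=\sigma(h)$ with $h:n_\sigma\to n$, then every
essential position of $t$ is the image under $h$ of an essential
position of $\sigma$, and $\ker x=\ker x'$ implies
$\ker(x\circ h)=\ker(x'\circ h)$.

\begin{exa}\label{exa:rigid}\hfill
  \begin{enumerate}[(1)]
  \item Polynomial functors are rigid, and so are their subfunctors.
  \item Let $F$ be presented by a constant and a ternary operation
    subject to
    \begin{equation*}
      \sigma(x,x,y)=\sigma(x,y,y).
    \end{equation*}
    The only non-trivial equivalence classes of triples are
    $\{(a,a,b),(a,b,b)\}$ for $a\neq b$, and their two members have
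    different kernels. Thus $F$ is rigid. It does not embed into a
    polynomial functor, since the equation forces any natural
    transformation into such a functor to forget the middle argument.
  \item The functors $1+X^2/S_2$, $\Bag$, and $K$ fail to be rigid, as
    each has a commutative binary operation with essential positions.
  \item Rigidity can fail without any symmetry among the arguments: take
    a constant and a binary operation subject to
    $\sigma(x,x)=\sigma(y,y)$.
  \end{enumerate}
  In (2)--(4), $|FX|>|X|$ for all finite $X$, so that $\nu F$ is
  infinite by Lambek's lemma.
\end{exa}

\begin{thm}\label{thm:main}
  For a finitary set functor $F$ with signature $\Sigma$, the following
  are equivalent.
  \begin{enumerate}[\em(a)]
  \item $F$ has a final coalgebra in every $\Sigma$-topos.
  \item $F$ has a weakly final coalgebra in every topos that has
    countable limits, countable colimits, and all small copowers of~$1$.
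  \item $F$ is rigid, or $\nu F$ is finite.
  \end{enumerate}
\end{thm}

\noindent The proof occupies the next three sections. We first record
what the criterion says about analytic functors, i.e.\ operations that
are invariant under given groups of permutations.

\begin{cor}
  Let $FX=\sum_{\sigma\in\Sigma}X^{n_\sigma}/H_\sigma$, where
  $H_\sigma$ is a group of permutations of $n_\sigma$ and
  $|\Sigma|\ge2$. Then $F$ has a final coalgebra in every $\Sigma$-topos
  iff all $H_\sigma$ are trivial.
\end{cor}

\begin{proof}
  If the groups are trivial, then $F$ is polynomial. Otherwise, let
  $\pi\in H_\sigma$ be non-trivial. All positions of $\sigma$ are
  essential, and $\sigma(\mi{id})=\sigma(\pi)$, so $F$ is not
  rigid. Moreover, $|FX|>|X|$ for finite non-empty $X$, and $\nu F$ is
  non-empty because $1$ carries a coalgebra. Hence $\nu F$ is infinite.
\end{proof}

\section{Final Coalgebras via Paths}\label{sec:paths}

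\noindent In this section, we work in the internal logic of a
$\Sigma$-topos. For a polynomial functor, a successor of a state is
addressed by naming an operation and one of its
positions~\cite[Sect.~5]{Schroder08}. For a quotient, such an address is
ambiguous. Classically, one might pick a normal form for each element of
$FX$, but this involves deciding equations in $X$. Instead, we put the
truth values of these equations into the address. Thus, define
\begin{equation*}
  A=(\Sigma\cdot1)\times\Nat\times\Pow(\Nat\times\Nat),
\end{equation*}
and let $\Path$ be the type of lists over $A$, generated from
$\mi{nil}$ by the operation $\mi{snoc}$ that appends a letter.

\begin{lem}\label{lem:select}
  Let $F$ be rigid. For every $X$, there is a partial function
  $\mi{sel}:FX\times A\parr X$ such that
  \begin{equation*}
    \mi{sel}\,(\sigma(x),(\sigma,i,\ker x))=x_i
  \end{equation*}
  for all $\sigma\in\Sigma$, all $x\in X^{n_\sigma}$, and all essential
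  positions $i$ of $\sigma$.
\end{lem}

\begin{proof}
  Take the displayed equation as the definition of the graph of
  $\mi{sel}$. To see that this graph is single-valued, fix $\sigma$ and
  an essential position $i$. Consider the coherent theory with two
  $n_\sigma$-tuples of constants $x,x'$, the axiom
  $\vdash\phi_{\sigma\sigma}(x,x')$, and the axioms
  \begin{equation*}
    x_a=x_b\vdash x'_a=x'_b\qquad\text{and}\qquad
    x'_a=x'_b\vdash x_a=x_b\qquad(a,b<n_\sigma).
  \end{equation*}
  By rigidity, its models in $\Set$ satisfy $x_i=x'_i$. By transfer, the
  internal logic proves that $\sigma(x)=\sigma(x')$ and
  $\ker x=\ker x'$ imply $x_i=x'_i$.
\end{proof}

\begin{lem}\label{lem:bounded}
  Let $F$ be rigid, let $\xi:X\to FX$ be a coalgebra, and let $s\in
  X$. There is a partial function $u:\Path\parr X$ whose image contains
  $s$ and carries a subcoalgebra of $X$.
\end{lem}

\begin{proof}
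  Define $u$ by recursion on paths:
  \begin{equation*}
    u\ \mi{nil}=s,\qquad
    u\ (\mi{snoc}\ p\ a)=\mi{sel}\,(\xi\,(u\ p),a),
  \end{equation*}
  where the left hand side is defined iff the right hand side is. Let
  $R$ be the image of $u$, and consider an element $u\ p$ of $R$. There
  exist $\sigma$ and $x$ such that $\xi\,(u\ p)=\sigma(x)$. For
  essential $i$, we have
  \begin{equation*}
    x_i=u\ (\mi{snoc}\ p\ (\sigma,i,\ker x))\in R.
  \end{equation*}
  By Lemma~\ref{lem:interp}(b), we may replace the other entries of $x$
  with $s\in R$. Hence $\xi\,(u\ p)$ lies in the image of $FR\to
  FX$. This map is injective by Lemma~\ref{lem:interp}(a), so $\xi$
  restricts to $R\to FR$.
\end{proof}

\begin{prop}\label{prop:rigid}
  A rigid functor has a final coalgebra in every $\Sigma$-topos.
\end{prop}

\begin{proof}
  Call an equivalence relation on a coalgebra $(X,\xi)$, with quotient
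  map $q$, a \emph{congruence} if it is contained in the kernel of
  $Fq\circ\xi$. The quotient then carries a unique coalgebra structure
  that makes $q$ a homomorphism. We need two facts.
  \begin{enumerate}[(i)]
  \item \emph{The kernel of a homomorphism $f$ is a congruence.} Write
    $f=m\circ q$ with $q$ the quotient map and $m$ injective. If
    $fs=fs'$, then $Fm\,(Fq\,(\xi s))=Fm\,(Fq\,(\xi s'))$. The domain of
    $m$ is inhabited by $qs$, so $Fm$ is injective.
  \item \emph{Take any family of congruences on subcoalgebras of $X$,
      and any family of relations $\{(hs,h's)\mid s\in X'\}$ given by
      homomorphisms $h,h':(X',\xi')\to(X,\xi)$. The equivalence relation
      generated by all these is a congruence.} Let $q$ be its quotient
    map. It suffices that $Fq\circ\xi$ identifies the generating
    pairs. For pairs of the first kind, this holds because the
    restriction of $q$ to the subcoalgebra factors through the
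    respective quotient. For the second kind, $qh=qh'$ gives
    $Fq\circ\xi\circ h=F(qh)\circ\xi'=F(qh')\circ\xi'=Fq\circ\xi\circ h'$.
  \end{enumerate}
  Let $I$ be the type of pairs $\iota=(E,\xi_\iota)$, where $E$ is a
  partial equivalence relation on $\Path$ and $\xi_\iota$ is a coalgebra
  structure on the subquotient $U_\iota=\Path/E$. Let $U$ be the sum of
  the coalgebras $U_\iota$ over $\iota\in I$. By~(ii), $U$ has a greatest
  congruence $\sim$. We claim that $Z=U/{\sim}$ is final.

  \emph{Uniqueness:} Given homomorphisms $h,h':X\to Z$, let $Z'$ be the
  quotient of $Z$ by the congruence generated by the pairs
  $(hs,h's)$. By~(i), the kernel of $U\to Z'$ is a congruence, and hence
  contained in $\sim$. So $Z\to Z'$ is injective, and $h=h'$.

  \emph{Existence:} Let $X$ be a coalgebra. Let $Q$ be the quotient of
  $X+U$ by the equivalence relation generated by $\sim$ and the pairs
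  $(hs,(\iota,s))$, for $\iota\in I$, $s\in U_\iota$, and
  $h:U_\iota\to X$ a homomorphism. By~(ii), $Q$ is a quotient
  coalgebra. By Lemma~\ref{lem:bounded}, every element of $X$ is of the
  form $hs$ for some such $\iota,s,h$. Thus the homomorphism $U\to Q$ is
  surjective. Its kernel is a congruence that contains $\sim$, and hence
  equals~$\sim$. Therefore $Q\cong Z$ as coalgebras, and we obtain a
  homomorphism $X\to Z$.
\end{proof}

\begin{rem}
  The passage from Lemma~\ref{lem:bounded} to
  Proposition~\ref{prop:rigid} is an internal version of a classical
  argument~\cite{AczelMendler89,Barr93,KawaharaMori00}; the new
  ingredient is the choice-free bound supplied by $\Path$. Note that
  $\mi{sel}$ is not natural in $X$, since non-injective maps change
  kernels. This is why we end with a quotient, whereas the final
  coalgebras of~\cite{Schroder08} are subtypes of a type of partial
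  functions on paths. Unlike that construction, ours also uses unique
  choice.
\end{rem}

\noindent The other alternative in Theorem~\ref{thm:main}(c) is handled
by the final sequence.

\begin{prop}\label{prop:finite}
  If $\nu F$ is finite, then $F$ has a final coalgebra in every
  $\Sigma$-topos.
\end{prop}

\begin{proof}
  If $F1=\emptyset$, then $F$ has no operations and is rigid. Otherwise,
  pick $s:1\to F1$ in $\Set$. The connecting maps
  $F^k!:F^{k+1}1\to F^k1$ of the final sequence then have sections
  $F^ks$. Every coalgebra $(X,\xi)$ has projections
  $\pi_k^\xi:X\to F^k1$, given by $\pi_0^\xi={!}$ and
  $\pi^\xi_{k+1}=F\pi_k^\xi\circ\xi$, and these commute with
  homomorphisms. As $\xi$ is a homomorphism into $(FX,F\xi)$, we have
  $\pi_{k+1}^{F\xi}=F\pi_k^\xi$. By induction, the $k$-th projection of
  the coalgebra $F^ks$ is the identity. It factors through $\nu F$, so
  $|F^k1|\le|\nu F|$ for all $k$. Hence some $F^k!$ is bijective.

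  Now let $M$ and $FM$ be finite sets. In a $\Sigma$-topos, coherent
  formulas are evaluated on $M\cdot1$ as they are on
  $M$. By~\eqref{eq:phi}, it follows that $F(M\cdot1)\cong(FM)\cdot1$,
  naturally in $M$. Thus $F^k!$ is invertible in the topos as well, and
  its inverse is then a final coalgebra by the usual
  argument~\cite{Worrell05}.
\end{proof}

\section{A Topos of Bounded Levels}\label{sec:topos}

\noindent We return to the classical metatheory. Fix an integer
$\ell\ge2$, and put $C=\mathbb{Z}/\ell$. We construct a topos $\BE_\ell$
in two steps, first a topos $\BS$ of group actions, and then a topos of
sheaves over $\BS$. The phrase `almost all' means `all but finitely
many'.

\subsection{Trees as symmetries}
For each countable ordinal $\gamma>0$, fix ordinals $\gamma[k]<\gamma$
for $k\in\NN$ as follows. If $\gamma$ is a successor, then $\gamma[k]$
is its predecessor. If $\gamma$ is a limit, then the $\gamma[k]$ form an
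increasing sequence of non-zero ordinals with supremum~$\gamma$. For each
countable ordinal $r>0$, define a partial depth function $d_r$ on lists
of natural numbers by
\begin{equation*}
  d_r\ \mi{nil}=r,\qquad d_r\ (\mi{snoc}\ p\ k)=(d_r\ p)[k],
\end{equation*}
where $0[k]$ is undefined. A \emph{node of the $r$-th tree} is a pair
$v=(r,p)$ such that $d_r\ p$ is defined, and $|v|=d_r\ p$ is its
\emph{depth}. Nodes of depth $0$ are \emph{leaves}. The other nodes are
\emph{inner}, and have \emph{children} $vk=(r,\mi{snoc}\ p\ k)$ for all
$k\in\NN$. The children of $v$ are leaves if $|v|=1$, and inner if
$|v|>1$. Moreover,
\begin{equation}\label{eq:children}
  \text{if $j<|v|$, then almost all children of $v$ have depth at least $j$.}
\end{equation}

Let $G$ be the abelian group, under pointwise addition, of all functions
$g$ from the set of all nodes to $C$ such that for each inner node $v$,
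\begin{equation*}
  g(vk)=g(v)\quad\text{for almost all $k$.}
\end{equation*}
For a finite set $S$ of nodes, let $S^+$ consist of the nodes in $S$ and
all their children. For a countable ordinal $j$, we have subgroups
\begin{align*}
  G_S&=\{g\in G\mid g(v)=0\text{ for all }v\in S^+\},\\
  G_S^j&=\{g\in G\mid g(v)=0\text{ for all }v\in S^+\text{ with }|v|<j\}.
\end{align*}

\begin{defi}
  A finite set $S$ of nodes \emph{supports} an element $x$ of a $G$-set
  if $G_S$ fixes $x$. A $G$-set is \emph{continuous} if each of its
  elements has a support. A continuous $G$-set $X$ \emph{has level $j$}
  if $G_S^j$ fixes $x$ whenever $S$ supports $x\in X$. We denote by
  $\BS$ the category of continuous $G$-sets that have level $j$ for some
  countable ordinal $j$, with equivariant maps as morphisms.
\end{defi}

\noindent A $G$-set of level $j$ also has every greater level. The $G_S$
form a neighbourhood base of a group topology on $G$. Hence the
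continuous $G$-sets form a topos \cite[A2.1]{Johnstone02}, in which
finite limits are formed as in $\Set$ and the power object $\Pow X$
consists of the subsets of $X$ that have a support. The depth component
enters through the following estimate.

\begin{lem}\label{lem:level}
  If $X$ has level $j$, then $\Pow X$ has level $j+1$.
\end{lem}

\begin{proof}
  Let $S$ support $M\subseteq X$, let $g\in G_S^{j+1}$, and let
  $x\in M$. It suffices to show $gx\in M$, as the same then applies to
  $-g$. Pick a support $S'$ of $x$, and put
  \begin{equation*}
    W=\{w\in S'\mid |w|\le j\}\cup\{wk\mid w\in S',\ |w|>j,\ |wk|<j\}.
  \end{equation*}
  By~\eqref{eq:children}, $W$ is finite. Let $V$ consist of the nodes in
  $W$ and all their descendants. Let $h$ agree with $g$ on $V$ and vanish
  elsewhere.

  We have $h\in G$: if $v\in V$, then all children of $v$ lie in $V$, and
  if $v\notin V$, then a child of $v$ lies in $V$ only if it lies in the
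  finite set $W$. All nodes in $V$ have depth at most $j$, so $g$
  vanishes on $S^+\cap V$, and hence $h\in G_S$. Finally, $V$ contains
  every node in $(S')^+$ of depth less than $j$, so that
  $g-h\in G_{S'}^j$. Since $X$ has level $j$, we obtain
  $gx=hx\in hM=M$.
\end{proof}

\begin{cor}\label{cor:S}
  The category $\BS$ is closed in the continuous $G$-sets under finite
  products, subobjects, power objects, quotients, and countable sums. In
  particular, it is a topos.
\end{cor}

\begin{proof}
  For products, note that $S$ supports a pair iff it supports both
  components. Subobjects inherit levels, and power objects are covered by
  Lemma~\ref{lem:level}. A quotient of $X$ embeds into $\Pow X$. For
  sums, take the supremum of the levels of the summands.
\end{proof}

\subsection{Equivariant sheaves}
Let $\NN_\infty=\NN\cup\{\infty\}$ be the one-point compactification of
$\NN$, and consider the Stone space
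\begin{equation*}
  Y=\prod_{v\text{ inner}}\NN_\infty\times\prod_{v\text{ a leaf}}C.
\end{equation*}
The group $G$ acts on $Y$ by homeomorphisms: $(gy)(v)=y(v)+g(v)$ for
leaves $v$, and $(gy)(v)=y(v)$ for inner $v$. Let $B$ be the Boolean
algebra of clopen subsets of~$Y$.

\begin{lem}
  The $G$-set $B$ belongs to $\BS$.
\end{lem}

\begin{proof}
  A clopen set $b$ depends on finitely many coordinates. Let $L$ be the
  set of leaves among these. Every element of $G$ that vanishes on $L$
  fixes $b$, so $B$ is continuous. Let $S$ support $b$, let
  $g\in G_S^1$, and let $h$ agree with $g$ on $L$ and vanish
  elsewhere. Then $h\in G_S$, and $gb=hb=b$. Thus $B$ has level $1$.
\end{proof}

\noindent An \emph{equivariant sheaf} is a local homeomorphism $X\to Y$
together with an action of the abstract group $G$ on $X$ by
homeomorphisms that covers the action on $Y$. We write $X_y$ for the
stalk at $y$. Finite limits and small colimits of equivariant sheaves
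are computed stalkwise. Let $\Gamma X$ be the set of all continuous
sections of $X$ over clopen subsets of $Y$. It is a $G$-set, with
$(gs)(gy)=g(s(y))$. For a $G$-set $D$, we write $\Delta D$ for the
constant sheaf $Y\times D$ with the diagonal action.

\begin{defi}
  The category $\BE_\ell$ is the full subcategory of equivariant sheaves
  $X$ such that $\Gamma X$ belongs to $\BS$.
\end{defi}

\begin{prop}\label{prop:topos}
  The category $\BE_\ell$ contains $\Delta D$ for all $D$ in $\BS$, and
  is closed in the equivariant sheaves under finite limits, quotients,
  and countable sums. It is a topos with countable limits, countable
  colimits, and all small copowers of~$1$.
\end{prop}

\begin{proof}
  For the closure properties, we use Corollary~\ref{cor:S}. By
  compactness, a section $s\in\Gamma\Delta D$ takes finitely many
  values. Hence $s\mapsto\{(s^{-1}(d),d)\mid d\text{ a value of }s\}$
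  embeds $\Gamma\Delta D$ equivariantly into $\Pow(B\times D)$. In the
  same way, $\Gamma(\sum_kX_k)$ embeds into
  $\Pow(\sum_k\Gamma X_k)$. We have $\Gamma1=B$, the $G$-set
  $\Gamma(X\times X')$ embeds into $\Gamma X\times\Gamma X'$, and
  $\Gamma$ preserves inclusions. If $X\to Q$ is surjective, then so is
  $\Gamma X\to\Gamma Q$: a section of $Q$ lifts locally, and every open
  cover of a clopen set is refined by a finite clopen partition.

  A sheaf on the Stone space $Y$ is the same as a presheaf $X$ on $B$
  such that $X(\emptyset)$ is a singleton and
  $X(b\cup b')\to X(b)\times X(b')$ is bijective for disjoint
  $b,b'$. Under this correspondence, $\Gamma$ identifies $\BE_\ell$ with
  the category of those internal presheaves on the internal poset $B$ in
  $\BS$ that satisfy these two conditions. The conditions mean the same
  in $\BS$ as in $\Set$, because the forgetful functor preserves finite
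  limits and reflects isomorphisms. So $\BE_\ell$ is equivalent to the
  category of sheaves in $\BS$ on the internal site given by $B$ and its
  nullary and binary partitions. The sheaves on an internal site in a
  topos form a topos \cite[C2.4]{Johnstone02}.

  Countable colimits exist by the closure properties. The copower
  $M\cdot1$ is $\Delta M$, where $G$ acts trivially on the set
  $M$. Finally, a topos with countable sums has countable products:
  $\prod_kX_k$ is the object of sections of $\sum_kX_k\to\sum_k1$.
\end{proof}

\noindent In particular, $\BE_\ell$ is a $\Sigma$-topos for every
$\Sigma$. If $\Sigma_m$ denotes the set of $m$-ary operations in
$\Sigma$, then $PX=\sum_m\Delta\Sigma_m\times X^m$ is computed
stalkwise. The stalk functors preserve finite limits and finite
colimits, and hence the interpretation of coherent
formulas. By~\eqref{eq:phi}, we thus have
\begin{equation}\label{eq:stalk}
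  (FX)_y=F(X_y),
\end{equation}
naturally in $X$. Every operation $t\in Fm$ induces a morphism
$X^m\to FX$, given on stalks by $x\mapsto t(x)$. As these morphisms are
equivariant, $g\in G$ acts on $(FX)_y$ by applying $F$ to the map
$g:X_y\to X_{gy}$.

\begin{rem}
  The ingredients of $\BS$ have precedents in set theory. Finitely
  supported actions on families of pairs go back to
  Fraenkel~\cite{Jech73}, and hierarchies of choiceless models measured
  by iterated powersets to Monro~\cite{Monro73}. The group $G$ is built
  from iterated restricted products. It is related to Solecki's abelian
  groups with non-Borel orbit relations~\cite{Solecki95} and to the
  hierarchies in~\cite{ClemensCoskey22,DingWang}. The closest precedent
  is the work of Allison and Shani~\cite{AllisonShani21}, where choice
  functions on a sequence of pairs, taken modulo finite changes, provide
  invariants that cannot be coded in a given finite iterate of the
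  powerset. What has to be shown here is that such invariants, although
  they involve infinite families, are visible in the behaviour of
  finitely branching processes. This is the purpose of the
  factors~$\NN_\infty$.
\end{rem}

\section{Processes with Symmetries}\label{sec:sym}

\noindent Throughout this section, $F$ is a finitary set functor that is
not rigid, and whose final coalgebra $\zeta:T\to FT$ in $\Set$ is
infinite. The \emph{behaviour} of an element of a coalgebra in $\Set$ is
its image in $T$. Behaviours are preserved by homomorphisms. We prove

\begin{prop}\label{prop:negative}
  For some $\ell\ge2$, the functor $F$ has no weakly final coalgebra
  in~$\BE_\ell$.
\end{prop}

\noindent We first extract from $F$ an operation with a cyclic symmetry,
and use it also to delay processes.

\subsection{Rotations and delays}

\begin{lem}\label{lem:rotation}
  There exist $t\in Fn$ with essential position $0$, an integer
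  $\ell\ge2$, and a tuple $\lambda\in(C\cup\{*\})^n$, where
  $C=\mathbb{Z}/\ell$, such that $\lambda_0=0$ and
  \begin{equation*}
    t(\lambda+c)=t(\lambda)\quad\text{for all $c\in C$.}
  \end{equation*}
  Here, $c$ is added to each entry, and $*+c=*$.
\end{lem}

\begin{proof}
  Since $F$ is not rigid, we have $t\in Fn$ and $x,x'\in M^n$ with
  $\ker x=\ker x'$, $t(x)=t(x')$, and $x_i\ne x'_i$ for an essential
  $i$. After renumbering, $i=0$. After applying a retraction onto the set
  of entries, $M$ is finite. As the kernels agree, there is a permutation
  $\pi$ of $M$ with $\pi\circ x=x'$. Let $\ell\ge2$ be the length of the
  orbit of $x_0$ under $\pi$. Define $\rho:M\to C\cup\{*\}$ by
  $\rho(\pi^cx_0)=c$ on this orbit, and by $*$ elsewhere. Then
  $\rho(\pi a)=\rho(a)+1$ for all $a\in M$. For $\lambda=\rho\circ x$,
  we get $t(\lambda+1)=F\rho\,(t(x'))=F\rho\,(t(x))=t(\lambda)$. The
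  claim follows by applying $F$ to the translations of $C\cup\{*\}$.
\end{proof}

\noindent Fix such $t$, $\ell$, and $\lambda$ from now on.

\begin{lem}\label{lem:cancel}
  Let $M$ be a set.
  \begin{enumerate}[\em(a)]
  \item If $x,x'\in M^n$, $x$ is injective, and $t(x)=t(x')$, then $x_0$
    is an entry of $x'$.
  \item If $a_1,\dots,a_{n-1}\in M$ are distinct, $a\neq a'$, and
    $t(a,a_1,\dots,a_{n-1})=t(a',a_1,\dots,a_{n-1})$, then both $a$ and
    $a'$ are among $a_1,\dots,a_{n-1}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  \emph{(a):} Assume that $x_0$ is not an entry of $x'$. Let
  $z,z'\in(M')^n$ be any tuples that agree outside $0$. Since $x$ is
  injective, there are $u,u':M\to M'$ that agree outside $x_0$, with
  $u\circ x=z$ and $u'\circ x=z'$. Then $u\circ x'=u'\circ x'$, and hence
  \begin{equation*}
    t(z)=Fu\,(t(x))=t(u\circ x')=t(u'\circ x')=Fu'\,(t(x))=t(z').
  \end{equation*}
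  Thus $0$ is inessential, a contradiction.

  \emph{(b):} If, say, $a$ is not among the $a_i$, then (a) fails for the
  two given tuples.
\end{proof}

\noindent Choose distinct elements $e_1,\dots,e_{n-1}$ of $T$, and an
arbitrary $e_*\in T$. In any set that contains $T$, we abbreviate
\begin{equation*}
  \mi{next}(a)=t(a,e_1,\dots,e_{n-1}).
\end{equation*}
The \emph{delay} map $\delta:T\to T$,
$\delta(e)=\zeta^{-1}(\mi{next}(e))$, has finite fibres by
Lemma~\ref{lem:cancel}(b). As $T$ is infinite, so is the image of each
iterate of $\delta$. We can therefore choose $p_{k,a}\in T$, for
$k,a\in\NN$, such that
\begin{equation}\label{eq:markers}
  \delta^{k+1}(p_{k,a})\neq\delta^{k+1}(p_{k,a'})\quad\text{whenever $a\ne a'$.}
\end{equation}
When an element of $C$ appears as the index $a$, it is represented in
$\{0,\dots,\ell-1\}$.

\subsection{The coalgebras}
Fix a countable ordinal $r>0$. In the following, all nodes belong to the
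$r$-th tree. We define a coalgebra $X_r$ in $\BE_\ell$ that has $\ell$
distinguished states for each node $v$, rotated by $g\in G$ according to
$g(v)$. For inner $v$, such a state spawns $n$ threads. At the point $y$,
these wait for $k=y(v)$ steps and then continue as states that depend on
$k$; if $y(v)=\infty$, they wait forever. For odd $k$, the continuations
include states of the child $vk$. For even $k$, they are the
markers~$p_{k,i}$, which serve to tell the threads apart.

Formally, let $D_r$ be the set of the following \emph{codes}:
\begin{enumerate}[$\bullet$]
\item the elements of $T$;
\item \emph{node codes} $\code{v,c}$, for nodes $v$ and $c\in C$;
\item \emph{thread codes} $\code{v,b,m}$, for inner nodes $v$,
  $m\in\NN$, and sequences $b$ such that
  $b(k)\in T\cup\{\code{vk,c}\mid c\in C\}$ for all $k\in\NN$.
\end{enumerate}
We let $\code{v,*}$ stand for $e_*$. The group $G$ acts trivially on
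$T$, and otherwise by
\begin{equation*}
  g\code{v,c}=\code{v,c+g(v)},\qquad
  g\code{v,b,m}=\code{v,gb,m},\quad\text{where }(gb)(k)=g(b(k)).
\end{equation*}
Both $\code{v,c}$ and $\code{v,b,m}$ are supported by $\{v\}$. If
$g\in G_S^{r+1}$, then the function that agrees with $g$ on the $r$-th
tree and vanishes elsewhere lies in $G_S$, and acts on $D_r$ as $g$
does. Thus $D_r$ has level $r+1$.

For $y\in Y$, define an equivalence relation $\equiv_y$ on $D_r$ as
follows. Put $\code{v,b,m}\equiv_y\code{v,b',m}$ if either
\begin{enumerate}[$\bullet$]
\item $y(v)=k\in\NN$ and $b(k)=b'(k)$, or
\item $y(v)=\infty$ and $b(k)=b'(k)$ for almost all $k$.
\end{enumerate}
There are no other identifications. For fixed codes $d,d'$, the set
$\{y\mid d\equiv_yd'\}$ is open. Moreover, $d\equiv_yd'$ implies
$gd\equiv_{gy}gd'$. We thus have an equivalence relation on the
equivariant sheaf $\Delta D_r$. By Proposition~\ref{prop:topos}, the
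quotient $X=X_r$ belongs to $\BE_\ell$. Its stalks are
$X_y=D_r/{\equiv_y}$. We denote their elements by codes, and regard $T$
as a subset of each stalk.

For inner $v$, $c\in C$, and $i<n$, define the sequence $b^{v,c}_i$ by
\begin{equation*}
  b^{v,c}_i(k)=
  \begin{cases}
    p_{k,i}&\text{if $k$ is even,}\\
    \code{vk,\lambda_i+c}&\text{if $k$ is odd.}
  \end{cases}
\end{equation*}
The structure maps $\xi_y:X_y\to F(X_y)$ are given by
\begin{align*}
  \xi_y(e)&=\zeta(e)&&\text{for $e\in T$,}\\
  \xi_y\code{v,c}&=\zeta(p_{k,\,y(v)-c})&&\text{for a leaf $v=wk$,}\\
  \xi_y\code{v,c}&=t\bigl(\code{v,b^{v,c}_0,0},\dots,\code{v,b^{v,c}_{n-1},0}\bigr)
    &&\text{for inner $v$,}\\
  \xi_y\code{v,b,m}&=\mi{next}(b(m))&&\text{if $y(v)=m$,}\\
  \xi_y\code{v,b,m}&=\mi{next}(\code{v,b,m+1})&&\text{if $y(v)\neq m$,}
\end{align*}
where the first two clauses are understood via $FT\to F(X_y)$.

\begin{lem}
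  The maps $\xi_y$ constitute a morphism $\xi:X\to FX$ in $\BE_\ell$.
\end{lem}

\begin{proof}
  We use~\eqref{eq:stalk}. The clauses for threads respect $\equiv_y$:
  if $\code{v,b,m}\equiv_y\code{v,b',m}$, then the same holds with $m+1$
  in place of $m$, and $b(m)=b'(m)$ in case $y(v)=m$. For a fixed code
  $d$, there is a finite clopen partition of $Y$ on each part of which
  $\xi_y(d)$ is a fixed operation applied to fixed codes. Hence $\xi$ is
  continuous.

  It remains to show that $g(\xi_yd)=\xi_{gy}(gd)$. This is immediate for
  elements of $T$ and for threads, as $g$ fixes $T$ and the inner
  coordinates of $y$. For leaves, it follows from
  $(gy)(v)-(c+g(v))=y(v)-c$. For $d=\code{v,c}$ with $v$ inner, we have
  to show that
  \begin{equation}\label{eq:equiv}
    t\bigl((\code{v,gb_i^{v,c},0})_{i<n}\bigr)=
    t\bigl((\code{v,b_i^{v,c+g(v)},0})_{i<n}\bigr)
    \quad\text{in $F(X_{gy})$.}
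  \end{equation}
  The sequences $gb_i^{v,c}$ and $b_i^{v,c+g(v)}$ agree at even $k$. At
  odd $k$, their values are $\code{vk,\lambda_i+c+g(vk)}$ and
  $\code{vk,\lambda_i+c+g(v)}$, which agree for almost all $k$ by the
  definition of $G$. If $y(v)$ is even or $\infty$, the two tuples
  in~\eqref{eq:equiv} are therefore equal in~$X_{gy}$.

  Now let $y(v)=k$ be odd. Then the class of $\code{v,b,0}$ in $X_{gy}$
  depends only on $b(k)$. Define $z:C\cup\{*\}\to X_{gy}$ by letting
  $z(a)$ be the class with $b(k)=\code{vk,a}$. The two sides
  of~\eqref{eq:equiv} are $Fz\,(t(\lambda+c+g(vk)))$ and
  $Fz\,(t(\lambda+c+g(v)))$, and these are equal by
  Lemma~\ref{lem:rotation}.
\end{proof}

\noindent Each stalk $(X_y,\xi_y)$ is a coalgebra in $\Set$ that has $T$
as a subcoalgebra. We write $\beta_y(d)$ for the behaviour of the code
$d$ in this coalgebra; thus $\beta_y(e)=e$ for $e\in T$.

\begin{lem}\label{lem:beh}
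  Let $v$ be an inner node.
  \begin{enumerate}[\em(a)]
  \item If $y(v)=k\in\NN$ and $m\le k$, then
    $\beta_y\code{v,b,m}=\delta^{k+1-m}(\beta_y(b(k)))$.
  \item If $y(v)=\infty$, then $\beta_y\code{v,c}$ does not depend on
    $c$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Claim~(a) follows by downward induction on $m$. For~(b), extend the
  coalgebra $T$ by a state $\star$ with structure
  $\star\mapsto\mi{next}(\star)$. The elements of $T$ and the threads of
  $v$ form a subcoalgebra of $X_y$. Sending all these threads to $\star$
  defines a homomorphism on it, so they all have the same behaviour
  $\theta$. Hence
  $\beta_y\code{v,c}=\zeta^{-1}(t(\theta,\dots,\theta))$.
\end{proof}

\subsection{Separating the states}
By Lemma~\ref{lem:beh}(b), the states of an inner node $v$ cannot be
distinguished within a single stalk where $y(v)=\infty$. Nevertheless,
no homomorphism of sheaves identifies them.

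\begin{lem}\label{lem:separate}
  Let $f:X_r\to Z$ be a homomorphism of coalgebras in $\BE_\ell$, let $v$
  be an inner node, and let $c\ne c'$ in $C$. Let $y\in Y$ take the value
  $\infty$ at $v$ and at all inner descendants of $v$. Then
  $f_y\code{v,c}\neq f_y\code{v,c'}$.
\end{lem}

\begin{proof}
  We proceed by induction on $|v|$. For $k\in\NN$, let $y_k$ arise from
  $y$ by changing the value at $v$ to $k$. The sequence $(y_k)$ converges
  to $y$, and two continuous sections of $Z$ agree on an open set. For
  codes $d,d'$, we therefore have
  \begin{equation}\label{eq:open}
    f_y(d)=f_y(d')\quad\Longrightarrow\quad
    f_{y_k}(d)=f_{y_k}(d')\text{ for almost all $k$.}
  \end{equation}
  By~\eqref{eq:stalk}, each $f_{y_k}$ is a homomorphism in $\Set$, so it
  can only identify codes with the same behaviour at $y_k$.

  Put $u_i=\code{v,b_i^{v,c},0}$ and $u'_i=\code{v,b_i^{v,c'},0}$. For
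  even $k$, both have behaviour $\delta^{k+1}(p_{k,i})$ at $y_k$ by
  Lemma~\ref{lem:beh}(a). By~\eqref{eq:markers} and~\eqref{eq:open},
  \begin{equation}\label{eq:apart}
    f_y(u_i)\neq f_y(u_{i'})\quad\text{and}\quad
    f_y(u_i)\ne f_y(u'_{i'})\qquad\text{for $i\neq i'$.}
  \end{equation}
  Assume that $f_y\code{v,c}=f_y\code{v,c'}$. As $f_y$ is a homomorphism,
  \begin{equation*}
    t(f_y(u_0),\dots,f_y(u_{n-1}))=t(f_y(u'_0),\dots,f_y(u'_{n-1})).
  \end{equation*}
  Lemma~\ref{lem:cancel}(a) and~\eqref{eq:apart} yield
  $f_y(u_0)=f_y(u'_0)$. By~\eqref{eq:open}, we can fix an odd $k$ such
  that $f_{y_k}(u_0)=f_{y_k}(u'_0)$. Since $\lambda_0=0$, the
  continuations of these two threads are $b_0^{v,c}(k)=\code{vk,c}$ and
  $b_0^{v,c'}(k)=\code{vk,c'}$.

  If $|v|=1$, then $vk$ is a leaf. The behaviours of $u_0$ and $u'_0$ at
  $y_k$ are then $\delta^{k+1}(p_{k,\,y(vk)-c})$ and
  $\delta^{k+1}(p_{k,\,y(vk)-c'})$. These differ by~\eqref{eq:markers},
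  a contradiction.

  If $|v|>1$, then $vk$ is inner, and $y_k(vk)=\infty$. Put
  $d_m=\code{v,b_0^{v,c},m}$ for $m\le k$ and $d_{k+1}=\code{vk,c}$, and
  define $d'_m$ in the same way from $c'$. By both parts of
  Lemma~\ref{lem:beh}, $d_m$ and $d'_m$ have the same behaviour at $y_k$
  for all $m\le k+1$. Write $\bar f=f_{y_k}$. We show by induction on $m$
  that $\bar f(d_m)=\bar f(d'_m)$; for $m=0$, this holds by the choice of
  $k$. If it holds for some $m\le k$, then
  \begin{equation*}
    t(\bar f(d_{m+1}),\bar f(e_1),\dots,\bar f(e_{n-1}))=
    t(\bar f(d'_{m+1}),\bar f(e_1),\dots,\bar f(e_{n-1})).
  \end{equation*}
  The elements $\bar f(e_i)$ have the pairwise distinct behaviours
  $e_i$. If $\bar f(d_{m+1})$ and $\bar f(d'_{m+1})$ were distinct, then
  by Lemma~\ref{lem:cancel}(b) they would be two of these elements, and
  so would have distinct behaviours. Hence they are equal. For $m=k+1$,
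  we obtain $f_{y_k}\code{vk,c}=f_{y_k}\code{vk,c'}$. This contradicts
  the inductive hypothesis, applied to $vk$ and $y_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:negative}]
  Let $Z$ be any coalgebra in $\BE_\ell$, and let $\Gamma Z$ have level
  $j$. Put $r=j+1$, and assume that there is a homomorphism
  $f:X_r\to Z$. Let $v$ be the root of the $r$-th tree. For $c\in C$,
  consider the global section $s_c:y\mapsto f_y\code{v,c}$ of $Z$. Since
  $f$ is equivariant, $gs_c=s_{c+g(v)}$ for all $g\in G$. In particular,
  $\{v\}$ supports $s_0$.

  The node $v$ has depth $j+1$, and its children have depth $j$. Hence
  $G^j_{\{v\}}=G$, and so $s_0$ is fixed by all of $G$. Taking for $g$
  the constant function with value $1$, we obtain $s_0=s_1$. This
  contradicts Lemma~\ref{lem:separate} at any point whose inner
  coordinates are all~$\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
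  \emph{(a)$\Rightarrow$(b):} A topos as in~(b) is a $\Sigma$-topos, with
  nno $\NN\cdot1$. \emph{(b)$\Rightarrow$(c):} By
  Propositions~\ref{prop:topos} and~\ref{prop:negative}.
  \emph{(c)$\Rightarrow$(a):} By Propositions~\ref{prop:rigid}
  and~\ref{prop:finite}.
\end{proof}

\noindent If $t$ is a commutative binary operation with essential
positions, we can take $\ell=2$ and $\lambda=(0,1)$ in
Lemma~\ref{lem:rotation}. A single topos thus serves for all functors
in Example~\ref{exa:rigid}(3).

\begin{cor}
  In the topos $\BE_2$, which has an nno and countable limits and
  colimits, none of the functors $1+X^2/S_2$, $\Bag$, and $K$ has a
  weakly final coalgebra. In particular, their final sequences are
  defined at all countable ordinals and converge at none of them.
\end{cor}

\noindent In terms of specification languages, the outcome is that
\begin{quote}
  \emph{a declaration of the final process type of unordered binary
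    trees cannot be implemented by any construction in intuitionistic
    higher order logic with natural numbers, even given unique choice
    and quotients},
\end{quote}
whereas for ordered trees, neither unique choice nor quotients are
needed~\cite{Schroder08}.

\begin{rem}
  The case $|v|=1$ of Lemma~\ref{lem:separate} is a semantic form of the
  observation in~\cite{Veltri21,JoramVeltri23} that the classical
  treatment of stage $\omega$ of the final sequence depends on LLPO,
  which fails in sheaves on $\NN_\infty$. By itself, this failure does
  not prevent existence, since those sheaves form a Grothendieck
  topos. The obstruction comes from nesting it to every countable depth,
  and from the symmetry, which prevents the resulting states from being
  coded in an object of lower level.
\end{rem}

\section{Conclusion}

\noindent We have characterised the finitary set functors that have
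final coalgebras in all toposes with nno in which their signature is
available. Leaving aside finite final coalgebras, these are the rigid
functors. For them, the representation of processes by partial functions
on paths can be retained, at the price of admitting truth values as
parts of letters. For the remaining functors, no construction at all is
possible in topos logic, even with countable limits and colimits added.

Our counterexamples rest on the fact that powersets cannot be iterated
transfinitely without bound in an elementary topos. We accordingly make
no claim about intuitionistic set theory with Replacement, about type
theories with universes, or about toposes with all small colimits. In the
other direction, our existence proof uses unique choice, and it would be
of interest to know which rigid functors have final coalgebras in all
quasitoposes with nno.

\begin{thebibliography}{99}

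\bibitem{AczelMendler89}
P.~Aczel and N.~Mendler.
\newblock A final coalgebra theorem.
\newblock In {\em Category Theory and Computer Science}, vol.~389 of {\em
  Lect.\ Notes Comput.\ Sci.}, pp.~357--365. Springer, 1989.

\bibitem{AdamekEA25}
J.~Ad\'amek, S.~Milius, and L.~S. Moss.
\newblock Terminal coalgebras for finitary functors.
\newblock In {\em Algebra and Coalgebra in Computer Science, CALCO 2025},
  LIPIcs, pp.~3:1--3:16, 2025.

\bibitem{AhrensEA15}
B.~Ahrens, P.~Capriotti, and R.~Spadotti.
\newblock Non-wellfounded trees in homotopy type theory.
\newblock In {\em Typed Lambda Calculi and Applications, TLCA 2015}, vol.~38 of
  {\em LIPIcs}, pp.~17--30, 2015.

\bibitem{AllisonShani21}
S.~Allison and A.~Shani.
\newblock Actions of tame abelian product groups.
\newblock arXiv:2105.05144, 2021.

\bibitem{Barr93}
M.~Barr.
\newblock Terminal coalgebras in well-founded set theory.
\newblock {\em Theoret.\ Comput.\ Sci.}, 114:299--315, 1993.

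\bibitem{BergDeMarchi07b}
B.~van~den Berg and F.~De~Marchi.
\newblock Models of non-well-founded sets via an indexed final coalgebra
  theorem.
\newblock {\em J.\ Symbolic Logic}, 72:767--791, 2007.

\bibitem{BergDeMarchi07}
B.~van~den Berg and F.~De~Marchi.
\newblock Non-well-founded trees in categories.
\newblock {\em Ann.\ Pure Appl.\ Logic}, 146:40--59, 2007.

\bibitem{ClemensCoskey22}
J.~D. Clemens and S.~Coskey.
\newblock New jump operators on equivalence relations.
\newblock {\em J.\ Math.\ Logic}, 22, 2022.

\bibitem{DingWang}
L.~Ding and X.~Wang.
\newblock A hierarchy on non-archimedean {P}olish groups admitting a compatible
  complete left-invariant metric.
\newblock {\em J.\ Symbolic Logic}, 2024.

\bibitem{GylterudEA26}
H.~R. Gylterud, E.~Stenholm, and N.~Veltri.
\newblock Terminal coalgebras and non-wellfounded sets in homotopy type theory.
\newblock {\em Log.\ Methods Comput.\ Sci.}, 22(2:35), 2026.

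\bibitem{Jech73}
T.~Jech.
\newblock {\em The Axiom of Choice}.
\newblock North-Holland, 1973.

\bibitem{Johnstone02}
P.~T. Johnstone.
\newblock {\em Sketches of an Elephant: A Topos Theory Compendium}.
\newblock Oxford University Press, 2002.

\bibitem{JoramVeltri23}
P.~Joram and N.~Veltri.
\newblock Constructive final semantics of finite bags.
\newblock In {\em Interactive Theorem Proving, ITP 2023}, vol.~268 of {\em
  LIPIcs}, article~20, 2023.

\bibitem{KawaharaMori00}
Y.~Kawahara and M.~Mori.
\newblock A small final coalgebra theorem.
\newblock {\em Theoret.\ Comput.\ Sci.}, 233:129--145, 2000.

\bibitem{MakkaiPare89}
M.~Makkai and R.~Par\'e.
\newblock {\em Accessible Categories: The Foundations of Categorical Model
  Theory}, vol.~104 of {\em Contemp.\ Math.}
\newblock Amer.\ Math.\ Soc., 1989.

\bibitem{Monro73}
G.~P. Monro.
\newblock Models of {ZF} with the same sets of sets of ordinals.
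\newblock {\em Fund.\ Math.}, 80:105--110, 1973.

\bibitem{Santocanale03}
L.~Santocanale.
\newblock Logical construction of final coalgebras.
\newblock In {\em Coalgebraic Methods in Computer Science, CMCS 2003}, vol.~82
  of {\em Electron.\ Notes Theoret.\ Comput.\ Sci.} Elsevier, 2003.

\bibitem{Schroder08}
L.~Schr\"oder.
\newblock Bootstrapping inductive and coinductive types in {HasCASL}.
\newblock {\em Log.\ Methods Comput.\ Sci.}, 4(4:17):1--27, 2008.

\bibitem{Solecki95}
S.~Solecki.
\newblock Equivalence relations induced by actions of {P}olish groups.
\newblock {\em Trans.\ Amer.\ Math.\ Soc.}, 347:4765--4777, 1995.

\bibitem{Veltri21}
N.~Veltri.
\newblock Type-theoretic constructions of the final coalgebra of the finite
  powerset functor.
\newblock In {\em Formal Structures for Computation and Deduction, FSCD 2021},
  vol.~195 of {\em LIPIcs}, article~22, 2021.

\bibitem{Worrell05}
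J.~Worrell.
\newblock On the final sequence of a finitary set functor.
\newblock {\em Theoret.\ Comput.\ Sci.}, 338:184--199, 2005.

\end{thebibliography}

\end{document}
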